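# A Direct Proof of Luo's Presentation of the Mapping Class Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo showed that all relations among Dehn twists on a compact oriented surface follow from disjointness and from relations in one-holed tori and four-holed spheres. We prove this directly, by induction on the genus. The proof assumes no presentation of a mapping class group of positive genus and no connectivity theorem, and it needs almost no calculation.

## §1. Introduction

Throughout, $\Sigma=\Sigma_{g,r}$ is a compact connected oriented surface with genus $g\ge0$ and $r\ge 0$ boundary circles. Its mapping class group $\mathcal M(\Sigma)$ consists of the orientation preserving homeomorphisms fixing $\partial\Sigma$ pointwise, up to isotopy relative to $\partial\Sigma$.

Luo's presentation of this group [Lu1] is the last link in a long chain. Hatcher and Thurston [HT] proved that the cut system complex is simply connected. Harer [Har] and Wajnryb [Wa1] extracted explicit presentations, Gervais [Ge] converted these into a presentation on all Dehn twists, and Luo eliminated two of Gervais's relations. Other routes to the explicit presentations were later found by Wajnryb [Wa2], Benvenuti [Be] and Hirose [Hi], each with substantial calculations. The purpose of this note is to replace the whole chain by one short argument.

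We use the notation of [Lu1]. Write $\mathcal S(\Sigma)$ for the set of isotopy classes of unoriented simple loops, $I$ for the geometric intersection number, and $t_\alpha$ for the Dehn twist along $\alpha$. The symbol $\alpha\perp\beta$ means $I(\alpha,\beta)=1$. The symbol $\alpha\perp_0\beta$ means that $I(\alpha,\beta)=2$ and the two crossings have opposite signs.

In either case, take $a\in\alpha$ and $b\in\beta$ in minimal position. Smooth each crossing so that $b$ turns onto $a$ in the direction used by $t_\alpha$. The resulting loop has class $\alpha\beta$, and the opposite smoothing gives $\beta\alpha$. Thus $\alpha\beta=t_\alpha(\beta)$ when $\alpha\perp\beta$. The regular neighborhood $N(a\cup b)$ is a one-holed torus or a four-holed sphere, and $\partial(\alpha,\beta)$ denotes its boundary.

Let $G(\Sigma)$ be the group with generators $D_\alpha$, $\alpha\in\mathcal S(\Sigma)$, and the following relations.

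(I) $D_\alpha=1$ if $\alpha$ is null homotopic.

(II) $D_\alpha D_\beta=D_\beta D_\alpha$ if $I(\alpha,\beta)=0$.

(III) $D_{\alpha\beta}=D_\alpha D_\beta D_\alpha^{-1}$ if $\alpha\perp\beta$.

(IV) $D_\alpha D_\beta D_{\alpha\beta}=D_{\partial(\alpha,\beta)}$ if $\alpha\perp_0\beta$.

(V) $(D_\alpha D_\beta D_\alpha)^4=D_{\partial(\alpha,\beta)}$ if $\alpha\perp\beta$.

Here $D_{\partial(\alpha,\beta)}$ is the product over the boundary circles. Dehn twists satisfy these classical relations, so $D_\alpha\mapsto t_\alpha$ defines a homomorphism $\pi:G(\Sigma)\to\mathcal M(\Sigma)$.

**Theorem** (Luo). *For all $g$ and $r$, the map $\pi$ is an isomorphism.*

*Remarks.* 1. The plan is as follows. The kernel of $\pi$ is central, and it is trivial in genus zero. In positive genus, induction lifts the stabilizer of each nonseparating loop to $G(\Sigma)$. We compare these lifts for loops meeting at most once. A surgery on loops through one point shows that the comparisons are consistent, and this yields an inverse to $\pi$.

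2. Several ingredients are borrowed. The surgery in Lemma 1 goes back to Lickorish [Li], and reductions of this kind appear in [Ge] and [Lu2]. The case $\alpha\perp_0\beta$ of that lemma repeats an argument of [Lu1]. Central extensions are used in this setting in [Har] and [Ge], and presentations close to Lemma 2 are given in [MM]. The surgery in Lemma 6 is Hatcher's [Hat]. Song [So] uses it, with the same choice of a nonseparating half, to prove connectedness. Induction through stabilizers of loops is also the method of [Be] and [Hi], which are the closest earlier work. Compare also [Pu], and the triangles and squares in the genus one case of [Wa2]. What is added here is the use of Lemmas 3–5 and of an interior base point, which remove the need to compute presentations of stabilizers.

## §2. Proof of the Theorem

Besides the bigon criterion, we use the following textbook facts.

**(A)** ([FM], Chapters 3 and 4.) Dehn twists generate $\mathcal M(\Sigma)$. We have $ft_\alpha f^{-1}=t_{f(\alpha)}$, and $t_\alpha$ determines $\alpha$. If $\alpha\perp\beta$, then $t_\alpha t_\beta(\alpha)=\beta$, and $(t_\alpha t_\beta t_\alpha)^2$ preserves $\alpha$ and reverses its orientation.

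**(B)** ([FM], §1.3.) A simple arc joining different boundary circles of a connected surface does not separate it. Two such arcs with the same endpoints differ by a homeomorphism fixing the boundary pointwise.

**(C)** ([FM], §3.6.) Let $\Sigma_\alpha$ be $\Sigma$ cut along a nonseparating loop $\alpha$, with new boundary circles $\alpha',\alpha''$. The image of $\mathcal M(\Sigma_\alpha)\to\mathcal M(\Sigma)$ is the stabilizer of the oriented class $\alpha$. The kernel is generated by $t_{\alpha'}t_{\alpha''}^{-1}$.

**(D)** (Birman; [FM], §4.2.) Let $\mathcal M(\Sigma,p)$ be the mapping class group relative to an interior point $p$. It maps onto $\mathcal M(\Sigma)$. If a family of simple loops $x$ generates $\pi_1(\Sigma,p)$, then the kernel is generated by the elements $t_{x'}t_{x''}^{-1}$, where $x'\cup x''=\partial N(x)$.

**(E)** (Artin; [Bi], Lemma 1.8.2, and [FM], §§3.6, 9.3.) If $\Sigma$ is a disk with $m\geq 1$ holes, then $\mathcal M(\Sigma)$ maps onto the pure braid group $PB_m$, and the kernel is free abelian on the twists about the holes. The group $PB_m$ is generated by twists $A_{ij}$, $i<j$, along loops $\alpha_{ij}$ enclosing just the holes $i$ and $j$. It has a presentation on these generators in which each relation says that a word commutes with a generator.

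Recall also that loops in $\Sigma_{1,1}$ and $\Sigma_{0,4}$ are described by slopes. It follows that if three classes have pairwise intersection number $1$ in $\Sigma_{1,1}$, or $2$ in $\Sigma_{0,4}$, then each is the product of the other two in some order.

Write $G=G(\Sigma)$ and $K=\ker\pi$. The group $G$ acts on $\mathcal S(\Sigma)$ through $\pi$. Since $\pi$ is onto by (A), we must show that $K=1$.

Note that (IV) holds in $G$ for *every* embedded four-holed sphere. Indeed, if its two loops are not in minimal position in $\Sigma$, then one of its boundary circles bounds a disk. The three interior loops are then isotopic to the other three boundary circles, and the relation follows from (I) and (II). So the inclusion of a subsurface $F$ induces a homomorphism $G(F)\to G$.

**Lemma 1.** *We have $fD_\beta f^{-1}=D_{f(\beta)}$ for all $f\in G$ and all $\beta$. In particular, $K$ is central.*

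PROOF. It suffices to treat $f=D_\alpha$. Since $t_\alpha$ permutes the defining relations, $D_\beta\mapsto D_{t_\alpha(\beta)}$ is an automorphism of $G$. Let $L$ be the subgroup on which it agrees with conjugation by $D_\alpha$. We show that $D_\beta\in L$ by induction on $n=I(\alpha,\beta)$.

For $n\le1$, use (II) and (III). If $\alpha\perp_0\beta$, put $\gamma=\alpha\beta$. By (IV),
$$D_\alpha D_\beta D_\gamma=D_{\partial(\alpha,\beta)}=D_\alpha D_\gamma D_{\alpha\gamma}.$$
The middle term commutes with the other twists, so $D_{\alpha\gamma}=D_\gamma^{-1}D_\beta D_\gamma=D_\alpha D_\beta D_\alpha^{-1}$. Applying $\pi$ shows that $\alpha\gamma=t_\alpha(\beta)$. Hence $D_\beta\in L$.

In the remaining cases, take $a\in\alpha$ and $b\in\beta$ in minimal position.

Suppose that two crossings, consecutive along $a$, have the same sign. Let $s$ be the arc of $a$ between them, and let $b_1,b_2$ be the arcs into which they cut $b$. Then $N(b\cup s)$ is a one-holed torus in which $b$, $s\cup b_1$ and $s\cup b_2$ have pairwise intersection number $1$. After a small isotopy, the last two loops each meet $a$ at most $(n-2)+1$ times. So $D_\beta\in L$ by (III) and induction.

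Otherwise the signs alternate and $n\geq4$. Let $s$ be an arc of $a$ running through three consecutive crossings $u,v,w$, from $u$ to $w$. These points cut $b$ into arcs $b_{uv},b_{vw},b_{wu}$. The neighborhood $Q=N(b\cup s)$ is a four-holed sphere: draw $b$ as a circle in the plane, with one half of $s$ inside and the other outside. Let $c=s\cup b_{wu}$, and let $c'$ be the connected smoothing at $v$ of the figure eight $s\cup b_{uv}\cup b_{vw}$. Then $b,c,c'$ have pairwise intersection number $2$ in $Q$.

Each of $c$, $c'$ and the four circles of $\partial Q$ runs at most once along each of the three arcs of $b$, and can be drawn to cross $a$ at most twice near $s$. So each meets $a$ at most $(n-3)+2$ times. Thus $D_\beta\in L$ by (IV) and induction. $\square$

**Lemma 2.** *The theorem holds when $g=0$.*

PROOF. For the sphere and the disk, $G=1$ by (I). Let $\Sigma$ be a disk with $m\geq1$ holes. If a word commutes with $A_{ij}$ in $PB_m$, then it fixes $\alpha_{ij}$. By Lemma 1, the corresponding word in $G$ commutes with $D_{\alpha_{ij}}$. So (E) gives a homomorphism $\sigma:PB_m\times\mathbf Z^m\to G$ that sends $A_{ij}$ to $D_{\alpha_{ij}}$ and the basis of $\mathbf Z^m$ to the central twists about the holes. Again by (E), $\pi\sigma$ is an isomorphism.

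It remains to show that $\sigma$ is onto. Loops enclosing the same holes are equivalent under $\mathcal M(\Sigma)$. Since $\pi\sigma$ is onto, Lemma 1 shows that the image of $\sigma$ contains $D_\gamma$ whenever $\gamma$ encloses at most two holes. If $\gamma$ encloses more, divide them into three nonempty groups. This makes $\gamma$ the outer boundary of a four-holed sphere, and the other six loops in its relation (IV) enclose fewer holes. Induction finishes the proof. $\square$

From now on $g\ge1$, and we assume the theorem in genus $g-1$ for every number of boundary circles.

For $\alpha\perp\beta$, put $R(\alpha,\beta)=D_\alpha D_\beta D_\alpha$. This element carries $\alpha$ to $\beta$. Lemma 1 and $t_\alpha t_\beta(\alpha)=\beta$ give $R(\alpha,\beta)=R(\beta,\alpha)$. For nonseparating $\alpha$, define subgroups of $G$ by
$$H_\alpha=\langle D_\gamma: I(\alpha,\gamma)=0\rangle,\qquad P_\alpha=\langle H_\alpha,\ R(\alpha,\beta)^2:\beta\perp\alpha\rangle .$$
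By Lemma 1, $fH_\alpha f^{-1}=H_{f(\alpha)}$ and $fP_\alpha f^{-1}=P_{f(\alpha)}$.

**Lemma 3.** *The map $\pi$ takes $P_\alpha$ isomorphically onto the stabilizer of $\alpha$.*

PROOF. The group $H_\alpha$ is the image of $G(\Sigma_\alpha)$, which equals $\mathcal M(\Sigma_\alpha)$ by the induction hypothesis. The element $D_{\alpha'}D_{\alpha''}^{-1}$ maps to $1$ in $G$. So by (C), $\pi$ takes $H_\alpha$ isomorphically onto the stabilizer of the oriented class $\alpha$.

Fix $\beta\perp\alpha$ and put $Z=R(\alpha,\beta)^2$. Then $Z$ normalizes $H_\alpha$, and $Z^2\in H_\alpha$ by (V). By (B), any other class meeting $\alpha$ once is $h(\beta)$ for some $h\in H_\alpha$, and $R(\alpha,h(\beta))^2=hZh^{-1}$. Hence $P_\alpha=H_\alpha\cup ZH_\alpha$. The lemma follows because $Z$ reverses $\alpha$. $\square$

Fix a nonseparating class $\alpha_0$. For each nonseparating $\alpha$, let
$$\Omega_\alpha=\{fP_{\alpha_0}: f(\alpha_0)=\alpha\}\subset G/P_{\alpha_0}.$$
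This set is nonempty, and $f\Omega_\alpha=\Omega_{f(\alpha)}$. Every point of $\Omega_\alpha$ has stabilizer $P_\alpha$. By Lemma 3, $K$ acts freely and transitively on $\Omega_\alpha$.

For $\alpha\perp\beta$, let $\tau_{\beta,\alpha}:\Omega_\alpha\to\Omega_\beta$ be multiplication by $R(\alpha,\beta)$. From $R(\alpha,\beta)^2\in P_\alpha$ and Lemma 1 we get
$$\tau_{\alpha,\beta}=\tau_{\beta,\alpha}^{-1},\qquad \tau_{f(\beta),f(\alpha)}=f\,\tau_{\beta,\alpha}\,f^{-1}\quad(f\in G).\tag{1}$$

**Lemma 4.** *Let $\alpha,\beta$ be nonseparating with $I(\alpha,\beta)=0$. There is a class $\epsilon\perp\alpha,\beta$, and $\tau_{\beta,\epsilon}\tau_{\epsilon,\alpha}$ does not depend on the choice of $\epsilon$.*

PROOF. Cut $\Sigma$ along disjoint loops $a\in\alpha$ and $b\in\beta$. The result $F$ is either connected, or has two components, each containing one side of $a$ and one side of $b$. A loop crossing $a$ and $b$ once each amounts to two disjoint arcs in $F$ that match the sides of $a$ with the sides of $b$. Their endpoints may be fixed in advance. Such arcs exist by (B).

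Let $\epsilon,\epsilon'$ be two choices. If their matchings agree, then (B) and (A), applied to $F$, give $\epsilon'=f(\epsilon)$ with $f\in H_\alpha\cap H_\beta$. If the matchings differ, then $F$ is connected, so some $\eta\perp\alpha$ misses $b$. The element $R(\alpha,\eta)^2\in P_\alpha\cap H_\beta$ exchanges the sides of $a$ and preserves those of $b$. Applying it to $\epsilon$ makes the matchings agree.

In both cases $\epsilon'=f(\epsilon)$ for some $f\in P_\alpha\cap P_\beta$. Such an $f$ acts trivially on $\Omega_\alpha$ and $\Omega_\beta$, so (1) gives the result. $\square$

For $I(\alpha,\beta)=0$, define $\tau_{\beta,\alpha}=\tau_{\beta,\epsilon}\tau_{\epsilon,\alpha}$. Then (1) still holds, and $\tau_{\alpha,\alpha}$ is the identity.

Now fix an interior point $p$. A *$p$-loop* is a nonseparating simple loop through $p$. Two $p$-loops are *adjacent* if they meet only at $p$. In that case they either cross once or can be pulled apart, so $\tau$ is defined for their classes.

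**Lemma 5.** *If $a,b,c$ are pairwise adjacent $p$-loops with classes $\alpha,\beta,\gamma$, then $\tau_{\gamma,\beta}\tau_{\beta,\alpha}=\tau_{\gamma,\alpha}$.*

PROOF. By (1), the assertion is symmetric in the three loops. It holds in each of two situations.

(i) Some $f\in H_\gamma$ agrees with $\tau_{\beta,\alpha}$ on $\Omega_\alpha$. Then $\tau_{\gamma,\beta}f=f\tau_{\gamma,\alpha}=\tau_{\gamma,\alpha}$ by (1).

(ii) We have $I(\alpha,\gamma)=0$ and $\beta\perp\alpha,\gamma$. Then the assertion is the definition of $\tau_{\gamma,\alpha}$.

Suppose first that two of the loops, say $a$ and $b$, cross at $p$. They form four quadrants there. If the ends of $c$ lie in neighboring quadrants, then $c$ crosses exactly one of them, say $b$, and (ii) applies. If the ends lie in the same quadrant or in opposite ones, then one smoothing of $a\cup b$ misses $c$. After exchanging $a$ and $b$ if necessary, this smoothing is $\alpha\beta$. Now (i) applies to $f=D_{\alpha\beta}$, which equals $R(\alpha,\beta)D_\alpha^{-2}$ by (III).

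Suppose next that no two loops cross, and pull all three apart. Two of them together separate $\Sigma$ exactly when they are homologous in $H_1(\Sigma,\partial\Sigma;\mathbf Z/2)$. If all three are homologous, they cut $\Sigma$ into three pieces arranged in a cycle. Then a single $\epsilon\perp\alpha,\beta,\gamma$ defines all three maps, and the assertion follows by cancellation. Otherwise one loop, say $c$, is homologous to neither of the others. Then $a$ and $b$ are nonseparating in $\Sigma_\gamma$, so some $\epsilon\perp\alpha,\beta$ lies in $\Sigma_\gamma$. Now (i) applies to $f=R(\epsilon,\beta)R(\alpha,\epsilon)$. $\square$

Let $X$ be the graph whose vertices are $p$-loops up to isotopy fixing $p$, with edges given by adjacent representatives. In subscripts, a vertex stands for its class in $\mathcal S(\Sigma)$.

**Lemma 6.** *The graph $X$ is connected, and the composite of the maps $\tau$ along any closed path is the identity.*

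PROOF. Represent a closed path by $p$-loops $x_1,\dots,x_n$, indexed cyclically, with consecutive loops adjacent. For instance, use geodesics for a hyperbolic metric on $\Sigma-p$ with a cusp at $p$. Take a $p$-loop $z$ in general position with them. We induct on the total number of crossings of the $x_i$ with $z$ away from $p$.

If there are none, then $z$ is adjacent to every $x_i$, and we apply Lemma 5 to the triples $z,x_i,x_{i+1}$.

Otherwise follow $z$ from $p$ to the first crossing $q$, say with $x_i$, and call this arc $s$. The points $p,q$ cut $x_i$ into two arcs, each of which forms a simple loop with $s$. These two loops add up to $[x_i]\neq0$ in $H_1(\Sigma,\partial\Sigma;\mathbf Z/2)$, so one of them is nonseparating. Push it slightly off $s\cup x_i$, keeping $p$ fixed, and call it $y$.

The interior of $s$ misses all the $x_j$, so $y$ is adjacent to $x_{i-1}$, $x_i$ and $x_{i+1}$. By Lemma 5, used twice, replacing $x_i$ by $y$ does not change the composite. Since $y$ crosses $z$ fewer times than $x_i$ does, the induction is complete.

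The same surgery, applied repeatedly to a single loop, joins any vertex to $z$. $\square$

We can now construct the inverse of $\pi$. Call a family of points $\omega(x)\in\Omega_x$, indexed by the vertices of $X$, *parallel* if $\omega(y)=\tau_{y,x}\omega(x)$ along every edge. By Lemma 6, each point of any one $\Omega_x$ extends to a unique parallel family. So the central subgroup $K$ acts freely and transitively on the parallel families. Fix one of them, $\omega$.

Let $\phi\in\mathcal M(\Sigma,p)$, and let $f\in G$ have the same image as $\phi$ in $\mathcal M(\Sigma)$. By (1), the family $x\mapsto f^{-1}\omega(\phi x)$ is parallel. Hence exactly one choice of $f$, which we call $\sigma(\phi)$, satisfies
$$\omega(\phi x)=\sigma(\phi)\,\omega(x)\quad\text{for all }x.$$
By uniqueness, $\sigma:\mathcal M(\Sigma,p)\to G$ is a homomorphism.

Suppose that a simple loop $c$ misses a $p$-loop $x$. Then $t_c$ fixes $x$, so $\sigma(t_c)$ fixes $\omega(x)$ and lies in $P_x$. The element $D_c$ also lies in $P_x$ and has the same image under $\pi$. By Lemma 3,
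$$\sigma(t_c)=D_c.\tag{2}$$
In particular, if $x'\cup x''=\partial N(x)$, then $\sigma(t_{x'}t_{x''}^{-1})=D_xD_x^{-1}=1$.

The $p$-loops generate $\pi_1(\Sigma,p)$. Indeed, the standard handle generators $a_i,b_i$ are $p$-loops, and for each standard boundary generator $d_j$, a suitable product $a_1^{\pm1}d_j^{\pm1}$ is a $p$-loop. So by (D), $\sigma$ descends to a homomorphism $\bar\sigma:\mathcal M(\Sigma)\to G$.

Finally, since $g\geq1$, every simple loop $c$ misses some nonseparating loop. After an isotopy of $\Sigma$, the latter passes through $p$. So (2) gives $\bar\sigma\pi(D_c)=D_c$ for every generator of $G$. Hence $\pi$ is injective, and the theorem is proved. $\square$
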